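# First-order cold and warm swelling of a non-polar polymer in interacting water

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add a nearest-neighbour cohesion of the water to the Bruscolini–Casetti model of a non-polar homopolymer, and sum over all self-avoiding walks without approximation. For a strongly cohesive liquid close to coexistence with its vapour, we prove in every dimension $d\ge2$ that the chain has a first-order drying transition: its free energy has a corner, and the number of water contacts per monomer jumps. A steep hydrophobic temperature profile of the hydration free energy then gives a cold and a warm swelling transition, each with a latent heat. The proof rests on a local rewiring of self-avoiding paths, which allows a contour argument without knowing the correlations in either polymer phase.

## I. Introduction

The cost of dissolving a non-polar group in water, measured in units of the temperature, is largest at intermediate temperatures. A chain of such groups may therefore shed its water in a temperature window and swell again on either side of it. Globular proteins behave in a similar way, and their cold and warm unfolding are abrupt events that exchange heat with the surroundings [1].

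Bruscolini and Casetti [2] described this with independent clusters of water molecules (see also [3]). In their model each water–monomer contact carries a weight $x(T)$, the ratio of the partition functions of a shell cluster and a bulk cluster. They found two swelling anomalies that sharpen with the chain length, and suggested that these become true phase transitions. Their calculation neglects interactions between clusters, and it replaces the contact statistics of self-avoiding walks (SAWs) by a numerically motivated Poisson law.

Interacting water has since been treated by simulations and approximations. Building on the theory of Lum, Chandler and Weeks [4], ten Wolde and Chandler [5] simulated a chain in a lattice gas. They saw it collapse into a vapour bubble, in a way resembling a first-order transition. Discontinuous cold swelling was obtained on a Husimi lattice [6], and re-entrant swelling in simulations of short chains [7]. The proofs of a collapse singularity for SAWs that we know restrict the walk to be partially directed or prudent [8,9]. This includes the recent first-order transition of den Hollander and Pétrélis in three dimensions [10]. The rigorous results of [11] for undirected walks concern weak attraction.

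Here we let the water interact and remove the Poisson approximation. We couple the contact weight of [2] to a lattice gas of the kind used in [5]. For the ordinary, fully flexible SAW in any dimension $d\ge2$, we prove that both swelling transitions exist in the thermodynamic limit and are of first order. They occur where the pure solvent has no transition.

Our contour analysis follows the plan of Pirogov–Sinai theory in Zahradník's form [12]. That theory needs a convergent expansion for each phase, which is not available for a flexible chain. We replace it by a rewiring lemma, a relative of the local surgeries of Kesten and Madras [13] that handles arbitrarily many densely packed strands at once.

## II. The model

Every site of $\mathbb Z^d$, $d\ge2$, has a *type*, wet or dry. As in [4,5], the type is a coarse-grained density, defined also on sites occupied by monomers. In the pure solvent the set $D$ of dry sites has weight $e^{-U(D)}$, where

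$$U(D)=J|\partial_eD|+h|D|$$

and $\partial_eD$ is the set of edges leaving $D$. Thus $J$ measures the cohesion of the liquid, and $h>0$ its distance from coexistence. This is a ferromagnetic Ising model in a field. We denote its Gibbs state by $\langle\cdot\rangle_0$.

The polymer is a nearest-neighbour SAW $\gamma$ with $N$ monomers, starting at the origin. Let $n_c$ count the edges joining a monomer to a wet site not occupied by the chain. With $t=\ln x$, the partition function relative to the pure solvent is

$$Z_N=\sum_\gamma\langle e^{tn_c}\rangle_0 .\tag{1}$$

If dry sites are forbidden, this is the interaction partition function of [2], before its Poisson approximation.

**Theorem 1.** *There are positive constants $c_0,h_0,C_0,C$, depending only on $d$, with the following property. If*

$$0<h\le h_0,\qquad J\ge C_0h^{-d},\tag{2}$$

*then $f(t)=\lim N^{-1}\ln Z_N$ exists, and there is $t_c\in[-\tfrac12,-\tfrac h{2d}]$ at which its one-sided derivatives satisfy*

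$$f'_-(t_c)\le 1/J\le c_0/4,\qquad f'_+(t_c)\ge c_0 .\tag{3}$$

*Up to a probability exponentially small in $N$:*

- *for $t>t_c$ the chain is hydrated: $n_c\ge c_0N/2$;*
- *for $t<t_c$ it is dry: $n_c\le2N/J$. If also $t\ge-1$, it lies in a connected region of volume at most $CN/h$ and surface at most $CN/J$.*

Sections A–E prove this, and Section F introduces the temperature. We assume (2) throughout, with $h_0\le1$ and with $C_0$ chosen last and large. The letter $C$ denotes changing constants independent of $J$ and $h$. "Connected" refers to nearest neighbours, and "$*$-connected" to sites at $\ell^\infty$-distance one. The set $\Sigma^R$ is the $\ell^\infty$-neighbourhood of radius $R$ of $\Sigma$, and $\partial A$ consists of the sites of $A$ at $\ell^\infty$-distance one from its complement.

We call the connected components of $D$ *droplets*. Summing over finite connected sets $K$,

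$$\sum_{K\ni0}e^{-U(K)/2}\le e^{-J}.\tag{4}$$

Indeed, in site percolation of density $1-e^{-J/4}\ge e^{-h/2}$, the cluster of the origin equals $K$ with probability at least $e^{-h|K|/2-J|\partial_eK|/4}$, and $|\partial_eK|\ge4$. In particular, the pressure $P_0$ of the pure solvent satisfies $0\le P_0\le e^{-J}$.

### A. Rewiring of self-avoiding paths

A *linear forest* is a finite union of disjoint paths, and its *ends* are its vertices of degree one. In the next two lemmas the forest has to be a subgraph of the lattice only in the region that is modified. Elsewhere it may contain formal vertices and edges.

**Lemma 1.** *There is $n=n(d)$ with the following property. Given a linear forest and a site $c$, one can change edges inside the ball $|v-c|_1\le n$ so as to obtain a linear forest with no end on the sphere $|v-c|_1=n$.*

*Proof.* Take $c=0$ and let $S_n=\{|v|_1=n\}$. The *inner neighbours* of $y\in S_n$ are its neighbours in $S_{n-1}$, obtained by lowering one $|y_i|$. Fix a prime $p>d$. Let $X$ be the set of $y\in S_n$ that have at least two coordinates of modulus at least 2 and satisfy

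$$\sum_i i\,|y_i|\equiv0\pmod p .$$

Give each $y\in X$ two *options*, namely the inner neighbours obtained by lowering two such coordinates. If two points of $X$ reach the same option by lowering coordinates $i$ and $j$, then $i\equiv j\pmod p$, so the points coincide. Options are therefore never shared.

We claim that for large $n$ the set $S_n\setminus X$ can be matched into $S_{n-1}$ along lattice edges. Otherwise take a maximum matching and an unmatched point $u\in S_n\setminus X$. Every inner neighbour of $u$ is matched, and giving it to $u$ leaves its former partner unmatched instead.

Some coordinate satisfies $|u_i|\ge n/d$. Make this exchange $\lfloor n/2d\rfloor$ times, always lowering coordinate $i$. Each exchange raises the modulus of another coordinate. We obtain a maximum matching and an unmatched point $u$ with $|u_i|,|u_j|\ge n/4d^2$ for some $j\ne i$.

Let $T_0=\{u\}$, and let $T_{m+1}$ consist of $T_m$ and the partners of all its inner neighbours. These neighbours are all matched, since there is no augmenting path. For $m\le n/4d^2-2$, coordinates $i$ and $j$ have fixed signs and modulus at least 2 throughout $T_m$.

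Split $T_m$ into maximal runs along the direction that raises $|y_i|$ and lowers $|y_j|$. A run avoids $X$, so it has $a<p$ points. Lowering coordinate $i$ or $j$ gives it $a+1$ inner neighbours, and different runs give disjoint sets. Hence $|T_{m+1}|\ge(1+1/p)|T_m|$. For large $n$ this contradicts $|S_n|\le(2n+1)^d$, and the claim follows.

Now delete all edges inside the ball. Join each end in $S_n\setminus X$ to its matched neighbour, which creates no cycle. Then treat the ends $y\in X$ one by one. Both options of $y$ still have degree at most one, and at most one of them is the other end of the path of $y$. Join $y$ to an option that is not. ∎

**Lemma 2.** *There is $R=R(d)$ with the following property. Let $\Sigma$ be finite and connected, and let all ends of a linear forest lie in $\Sigma^1$. By changing only edges inside $\Sigma^R$, one can turn the forest into a single cycle or the empty graph.*

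*Proof.* Assume $0\in\Sigma$. Put $M=(2n+1)^{d-1}$, $r=M+2n+1$ and $Q=[-r,r]^d$. Delete all edges touching $Q$. The ends now lie in the connected set $(\Sigma^1\cup Q^1)\setminus Q$.

Take a lattice walk within this set that visits all of it and finishes at $-(r+1)e_1$. Continue it straight to the origin. Apply Lemma 1 at each successive site of the walk. The ends left inside one ball are within distance $n-1$ of its centre, so they belong to the next ball. At the last step all ends therefore satisfy $|v|_1<n$.

Inside $Q'=[-r+n,r-n]^d$, edges have been created only within distance $n$ of the straight segment. Delete all edges touching $Q'\cap\{v_1>-n\}$. At most $M$ ends remain, all in $\{v_1=-n,\ |v|_\infty\le n\}$, and there are at least $M$ empty layers of $Q'$ in front of them.

Extend every end by one step in direction $e_1$. Among pairs of ends on different paths, choose a closest pair in $\ell^1$-distance, and join it by a shortest path in the new layer. No third end lies on this path, since it would form a closer such pair with one of the two. Repeat until one path is left, and close that path in the next layer. One may take $R=r+n+2$. ∎

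### B. Partition functions of the chain and of the solution

In this section the constants may depend on $t$, and on the parameter $s$ introduced below.

**Lemma 3.** *The limit $f(t)$ exists and is convex. If $Z_N^\circ$ is the sum (1) over polygons up to translation, then $N^{-1}\ln Z_N^\circ\to f$ along even $N$, and $Z_N^\circ\le Ce^{fN}$.*

*Proof.* For polygons we use the standard concatenation [14]. A polygon has an edge in each of its two extreme hyperplanes normal to $e_1$. Permute the other coordinates of a second polygon so that its left edge is parallel to the right edge of the first. Place the two edges opposite each other at distance two, and replace them by two paths across the gap.

The contact numbers add, up to a bounded error. The two weights are monotone in $D$ in the same direction, so they are positively correlated by the FKG inequality [15]. Hence $Z^\circ_{N+N'+2}\ge Z_N^\circ Z_{N'}^\circ/C$. Superadditivity gives a limit $f$ for polygons and the stated bound. Opening a polygon gives $\liminf N^{-1}\ln Z_N\ge f$.

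For the converse, fix a small $\epsilon>0$ and an end-to-end vector that carries at least a fraction $(2N+1)^{-d}$ of $Z_N$. Let $\gamma,\gamma'$ both have this vector. Averaging over shifts $|a|_\infty\le\epsilon N$, we find a shift for which $\gamma$ and $\gamma'+a$ have at most

$$CN^2/(\epsilon N)^d\le C\epsilon^{-d}$$

pairs of equal or adjacent sites. Join the two starting points, and the two end points, by shortest paths. This produces a closed walk.

Let $\Sigma$ consist of the two added paths and the close pairs. It contains all self-intersections, and has a number of components bounded independently of $N$. Add short links until the $(R+1)$-neighbourhoods of its components are disjoint. For one component at a time, delete the edges touching it and apply Lemma 2, regarding the untreated components as formal.

The result is a polygon with $2N+O(\epsilon N)$ sites. For every $D$, its contact number differs from the sum of those of the two walks by $O(\epsilon N)$. The walks can be recovered from the polygon, the origin, $a$, $\Sigma$ and their edges touching $\Sigma^R$. The map is thus at most $e^{O(\epsilon N)}$-to-one. By FKG, $Z_N^2\le e^{2fN+O(\epsilon N)}$, and we let $\epsilon\to0$. Convexity passes to the limit. ∎

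We next consider a polymer solution. A configuration on a finite set $A$ gives each site a type and either zero or two half-edges. Sites with two half-edges are monomers. The configuration is *admissible* if half-edges match within $A$ and form no cycle. Every strand then leaves $A$ at both ends. The weight is

$$W_A=\exp\,(sN+tn_c-Jn_i-h|D|),$$

where $N$ counts monomers, $n_i$ counts wet–dry edges, and only edges inside $A$ contribute. From now on $t\le0$ in the solution. All pair terms are then nonpositive, so

$$W_{A\cup B}\le W_AW_B\qquad(A\cap B=\emptyset).\tag{5}$$

Let $\Lambda_L$ be a cube of side $L$. By (5) the pressure $P(s,t)=\lim L^{-d}\ln\sum W_{\Lambda_L}$ exists, the sum being over admissible configurations. Clearly $P\ge P_0$.

**Lemma 4.** *$P(s,t)=P_0$ if and only if $s\le-f(t)$.*

*Proof.* Changing the solvent's boundary condition costs a factor $e^{O(L^{d-1})}$. Lemma 2 with $\Sigma=\partial\Lambda_L$ therefore gives

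$$\sum W_{\Lambda_L}\le e^{P_0L^d+o(L^d)}\Big(1+\sum_{N\le CL^d}e^{sN}Z_N^\circ\Big).$$

By Lemma 3, $P=P_0$ when $s\le-f$.

Let $s>-f$. Among polygons of a fixed length $N$, prescribe the directions and the relative position of the left and right edges. This loses only a polynomial factor. Join such polygons into infinite straight rows by connectors of bounded size, and place parallel rows at distance $CN$. The restriction to $\Lambda_L$ is admissible and contains a positive density of polygons. By FKG each contributes a factor at least $e^{sN}Z_N^\circ/(CN^d)$. This exceeds 1 for large $N$, so $P>P_0$. ∎

Call a finite set *solid* if it and its complement are $*$-connected. The inner and outer $*$-boundaries of a solid set are $*$-connected [16,17]. In particular $(\partial H)^1$ is connected when $H$ is solid. Lemma 2 gives the following operation.

**Replacement.** *Let $\omega$ be admissible on $V$, and let $\omega'$ be admissible on a solid set $H\subset V$. Suppose that a connected set $\Sigma\supset(\partial H)^1$ contains a monomer of $\omega$, and that $\Sigma^R\subset V\setminus\partial V$. Then some admissible configuration on $V$ equals $\omega'$ in $H$ and $\omega$ outside $H$, except for the polymer in $\Sigma^R$.*

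To see this, join the strands of $\omega$ into one cycle by formal edges outside $V$. Delete the edges touching $H$ or the given monomer, and insert the edges of $\omega'$ inside $H$. Apply Lemma 2 and remove the formal edges.

Rewiring changes no types, so its cost in weight and multiplicity is $e^{C|\Sigma|}$, **independently of $J$**.

### C. Free energy of wet and dry regions

In Sections C and D we take $-1\le t\le0$ and $|s|\le1+\ln2d$, so that $C$ depends only on $d$. Put $\eta=J^{-2}$.

For a law $\mu$ on configurations in $A$, let $\Phi_A(\mu)$ be its entropy plus the mean of $\ln W_A$. On any given set of configurations $\Phi_A\le\ln\sum W_A$, with equality for the law proportional to $W_A$.

For a translation-invariant measure $\nu$ on admissible configurations of $\mathbb Z^d$, let $\varphi(\nu)$ be the entropy per site plus the mean log-weight per site. For each type $q$ define

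$$P_q=\max\{\varphi(\nu):\ \nu(\text{the origin is not of type }q)\le\eta\}.$$

The maximum is attained because the entropy per site is upper semicontinuous [18]. The empty wet configuration shows that $P_{\rm wet}\ge0$. We need two properties of $P_q$.

(i) *Let $\mu_L$ be laws on $\Lambda_L$ whose configurations are admissible apart from at most one cycle. If the mean fraction of sites not of type $q$ is at most $\eta$, then $\limsup L^{-d}\Phi_{\Lambda_L}(\mu_L)\le P_q$.*

Indeed, tile space with independent samples of $\mu_L$ and average over shifts. The entropy per site is that of $\mu_L$ divided by $L^d$, and the mean log-weight per site changes by $O(1/L)$. Each local violation of admissibility has probability $O(1/L)$. Every weak limit is thus allowed in the definition of $P_q$, and upper semicontinuity gives the bound.

(ii) *Every finite set $B$ carries a law, called the $q$-filler, on admissible configurations of type $q$ on $\partial B$, such that each site has type $q$ with probability at least $1-\eta$ and*

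$$\Phi_B\ge P_q|B|-C|\partial B|.\tag{6}$$

Indeed, by the chain rule in lexicographic order, the entropy of any $\nu$ in $B$ is at least $|B|$ times its entropy per site. Omitting pair terms raises the weight, so $\Phi_B(\nu)\ge|B|\varphi(\nu)$. Take an optimal $\nu$ and reset the types on $\partial B$ to $q$. This costs at most $\ln2+C\eta(J+1)\le C$ per boundary site.

The inequality $\Phi_B(\nu)\ge|B|\varphi(\nu)$ also shows that $\varphi(\nu)\le P$ for every $\nu$.

We now derive the opposite bound, for regions that may have holes. Let $\Lambda$ and $H_1,\dots,H_m\subset\Lambda$ be solid, with $m\ge0$. Let $\Sigma_i\supset(\partial H_i)^1$ be connected, with $|\Sigma_i|\le C|\partial H_i|$. Assume that the sets $H_i\cup\Sigma_i^R$ are disjoint and lie in $\Lambda\setminus\partial\Lambda$. Write

$$A=\Lambda\setminus\bigcup_i H_i,\qquad b=|\partial\Lambda|+\sum_i|\partial H_i| .$$

**Lemma 5.** *Let $\mathcal E$ be a set of configurations on $A$ such that:*

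- *(a) each extends to an admissible configuration on $\Lambda$;*
- *(b) each has type $q$ on $\partial A$ and a monomer in every $\Sigma_i$;*
- *(c) under the law proportional to $W_A$ on $\mathcal E$, the mean number of sites not of type $q$ is at most $\eta|A|$.*

*Then $\sum_{\mathcal E}W_A\le\exp(P_q|A|+Cb)$.*

*Proof.* Place $M$ copies of $A$ periodically in $\Lambda_L$, with period $\operatorname{diam}\Lambda+3\le C|\partial\Lambda|$. Put independent samples of the law in (c) on the copies. Put an independent $q$-filler on the rest of the cube, including the holes. No edge between the two parts is a wet–dry edge.

We repair the polymer in two steps. First, in each copy choose an extension as in (a), and replace the content of each hole in turn by that of the filler. The monomers in (b) permit this, and the replacements do not interfere with each other.

Second, cut all strands at the boundaries of the copies of $\Lambda$ and of the cube. Join the copies of $(\partial\Lambda)^1$ and $\partial\Lambda_L$ into one connected set, using segments no longer than a constant times the period. Apply Lemma 2 to this set. At most one cycle results.

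The repairs change only the polymer, within a deterministic set of at most $CMb+O(L^{d-1})$ sites. They lower entropy and log-weight by at most $C$ per such site. The final law therefore has

$$\Phi_{\Lambda_L}\ge M\ln\sum_{\mathcal E}W_A+(L^d-M|A|)P_q-CMb-O(L^{d-1}).$$

Property (i) applies to it. Dividing by $M$ and letting $L\to\infty$ proves the lemma. ∎

### D. Statistical mechanics of drying

Divide space into cubic *blocks* of side $3k$, where $k=\lfloor(J/C_1)^{1/d}\rfloor$ and $C_1(d)$ is fixed below. Put $\tau=hk^d/3$. By increasing $C_0$ in (2), we can make

$$k,\qquad \tau/k^{d-1},\qquad \tau/\ln J\tag{7}$$

as large as we wish.

The *core* of a block $B$ is its central cube of side $k$. The block is *wet-good* if $B^1$ is entirely wet. It is *dry-good* if $B^1$ is entirely dry and the core contains a monomer. Otherwise it is *bad*. Good blocks that touch have the same type.

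A *contour* $\Gamma$ is a $*$-component of the bad blocks, and $|\Gamma|$ is its number of blocks. Its *interiors* are the finite $*$-components of its complement. Its *hull* $H_\Gamma$ is the union of $\Gamma$ and its interiors, and contains at most $|\Gamma|^d$ blocks. Hulls and interiors are solid. A contour is *external* if its hull is maximal. At most $C^j$ possible contours of size $j$ contain a given block.

For a solid union of blocks $\Lambda$, give the outside type $q$. Let $\Xi_q(\Lambda)$ be the total weight of admissible configurations in which all blocks meeting $\partial\Lambda$ are $q$-good. Connectedness of boundaries has the usual consequences [17, Ch. 7]:

- External hulls are separated from each other, and from the complement of $\Lambda$, by at least one block.
- All blocks outside these hulls are $q$-good.
- The boundary blocks of any interior are good and of a single type.

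For a contour $\Gamma$, let $B_\Gamma$ be the block following its lexicographically last block in direction $e_1$. Let $\Sigma_\Gamma$ be the union of $(\partial H_\Gamma)^1$, the boundary of the core of $B_\Gamma$, and a segment parallel to $e_1$ joining them. Then

$$|\Sigma_\Gamma|\le C|\partial H_\Gamma|\le Ck^{d-1}|\Gamma| .$$

Distinct external contours have distinct blocks $B_\Gamma$. The added core and segment are farther than $k$ from all blocks except $B_\Gamma$ and its predecessor. For $k>2R+5$, external hulls therefore satisfy the geometric assumptions of Lemma 5.

Call an external contour *anchored* if $\Sigma_\Gamma\setminus H_\Gamma$ contains a monomer. Every strand reaches $\partial\Lambda$, so this holds whenever the hull contains a monomer. For $q={\rm dry}$ it always holds, because $B_\Gamma$ is dry-good.

Let $Y(\Gamma)$ be the sum of $W_{H_\Gamma}$ over all restrictions to $H_\Gamma$ of configurations having $\Gamma$ as a contour.

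**Lemma 6.** *We have $P=\max(P_{\rm wet},P_{\rm dry})$ and*

$$Y(\Gamma)\le\exp(P|H_\Gamma|-2\tau|\Gamma|).\tag{8}$$

*Proof.* Put $P_*=\max(P_{\rm wet},P_{\rm dry})\ge0$. We prove by induction on $|\Lambda|$ that

$$\Xi_q(\Lambda)\le\exp(P_*|\Lambda|+C_2|\partial\Lambda|),\tag{9}$$

where $C_2$ exceeds the constant of Lemma 5 by one.

*Weight of a hull.* Let $\Gamma$ be a contour in $\Lambda$. Its blocks are of two kinds.

Suppose $B^1$ contains both types. It then contains a wet–dry edge, whose endpoints lie in $\Gamma$. Such an edge serves at most $2^d$ blocks. Sharing its cost among them, the block contributes at most $e^{Ck^d-J/2^d}$. We fix $C_1$ so that this is at most $e^{-3\tau}$.

Otherwise $B$ is dry and its core is empty. Split it into $3^d$ cubes of side $k$. The core has weight $e^{-3\tau}$, and Lemma 5 with $m=0$ bounds the other cubes. The block contributes at most $\exp(P_*|B|-3\tau+Ck^{d-1})$.

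The interiors obey (9) by induction, and their boundaries have at most $Ck^{d-1}|\Gamma|$ sites in total. Sum over the kinds of blocks and the types of interiors. By (5) and (7) we obtain (8) with $P_*$ in place of $P$.

*Selection of holes.* Given a configuration in $\Xi_q(\Lambda)$, start from $A=\Lambda$. Let $V$ be the current number of blocks in $A$. Call a size $j$ *crowded* if $A$ contains more than $\eta V/(4j^{d+2})$ anchored external contours of that size. Remove from $A$ the hulls of all those of the smallest crowded size, and repeat until no size is crowded. The remaining anchored hulls then cover at most

$$\sum_j\frac{\eta|A|}{4j^2}\le\frac{\eta|A|}2$$

sites.

Fix the removed family $\mathcal G$. Let $\mathcal E$ be the set of all configurations on $A$ that satisfy (a), (b) and the following condition:

- for $q={\rm dry}$, at most $\eta|A|/2$ sites are wet;
- for $q={\rm wet}$, the droplets containing or adjacent to a monomer cover at most $\eta|A|/2$ sites.

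Every configuration that produces $\mathcal G$ restricts to an element of $\mathcal E$. In the wet case this holds because a droplet and its neighbours lie in a single hull.

Condition (c) is immediate in the dry case. In the wet case, erasing a droplet $K$ that touches no monomer preserves $\mathcal E$ and multiplies the weight by $e^{U(K)}$. By (4), such droplets cover on average at most $e^{-J}|A|\le\eta|A|/2$ sites, so (c) holds again.

Lemma 5, the bound on $Y$, and (5) and (7) now give

$$\Xi_q(\Lambda)\le e^{P_*|\Lambda|+(C_2-1)|\partial\Lambda|}\sum_{\mathcal G}\prod_{\Gamma\in\mathcal G}e^{-\tau|\Gamma|}.$$

*Sum over holes.* Starting from any $A$, the possible outcomes of one removal have total weight at most

$$\sum_j\ \sum_{m>\eta V/4j^{d+2}}\frac{(VC^je^{-\tau j})^m}{m!}\le\sum_{j,m\ge1}\Big(\frac{4e\,j^{d+2}C^je^{-\tau j}}{\eta}\Big)^m\le\frac12 .$$

Here we used $m!\ge(m/e)^m$ and (7). Summing over the number of removals bounds the sum over $\mathcal G$ by 2. This proves (9).

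Finally, a wet boundary condition costs only $e^{O(L^{d-1})}$, so $L^{-d}\ln\Xi_{\rm wet}(\Lambda_L)\to P$ along multiples of $3k$. Hence $P\le P_*$. The reverse inequality was shown in Section C. ∎

The next estimate is relative to the number of monomers, and so remains useful at infinite dilution.

**Lemma 7.** *There is $c_0(d)\in(0,1]$ such that, whenever $P_{\rm wet}(s,t)=P(s,t)$,*

$$P(s-c_0u,\,t+u)\ge P(s,t)\qquad(0\le u\le|t|).\tag{10}$$

*Proof.* Work in the ensemble $\Xi_{\rm wet}(\Lambda_L)$. Let $n_s$ count the edges between a monomer and an unoccupied site of either type.

Take a monomer $v$ away from the boundary, and a cube $H$ of radius $R+2$ with $v\in\partial H$. Replace the content of $H$ by a configuration with the same types and no polymer. The centre of $H$ is then empty. A monomer survives at bounded distance, since the strand through $v$ reached the boundary. Thus the new configuration has an edge counted by $n_s$ near $v$. The map has bounded multiplicity and changes the weight by a bounded factor. Summing over $v$ gives

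$$\langle n_s\rangle\ge2c_0\langle N\rangle-O(L^{d-1}),\tag{11}$$

with $c_0$ depending only on $d$.

Next fix $\Gamma$, and consider the event that it is an external contour whose hull contains a monomer. For each configuration outside $H_\Gamma$ occurring in this event, the inside contributes at most $Y(\Gamma)$.

Replace the inside, using $\Sigma_\Gamma$, by an arbitrary admissible configuration that is wet on $\partial H_\Gamma$. By (6), these have total weight at least $\exp(P|H_\Gamma|-C|\partial H_\Gamma|)$. The result obeys the boundary condition and still has a monomer within distance $3k$ of $\Gamma$. Rewiring costs at most $e^{C|\partial H_\Gamma|}$ in weight and multiplicity. By (7) and (8), the event has probability at most

$$e^{-\tau|\Gamma|}\sum_{v:\ \operatorname{dist}(v,\Gamma)\le3k}\operatorname{Prob}(v\text{ is a monomer}).$$

The mean number of monomers in external hulls is therefore at most

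$$\langle N\rangle\sum_{j\ge1}3^dC^j(3kj)^de^{-\tau j}\le\frac{c_0}{2d}\langle N\rangle .$$

All other monomers have only wet neighbours. With (11) this yields $\langle n_c\rangle\ge c_0\langle N\rangle-O(L^{d-1})$. Jensen's inequality applied to $\langle e^{u(n_c-c_0N)}\rangle$ gives (10). ∎

### E. Collapse of a single chain

We can now prove Theorem 1. First we show that $f$ is almost flat on $[-1,0]$.

The number $f(0)$ is the logarithm of the connective constant, and lies in $[\ln2,\ln2d]$. Put $s_1=-f(0)+c_0/4$. At $t=0$ polymer and solvent decouple, so $P(s_1,0)=P_0+p_1$ with $p_1$ depending only on $d$. Lemma 4 gives $p_1>0$.

Choose $h_0\le p_1/2$. Entirely dry configurations give $P(s_1,t)\ge p_1-h>P_0$. By Lemma 4,

$$f(0)-c_0/4<f(t)\le f(0)\qquad(-1\le t\le0).\tag{12}$$

Fix $t\in[-\tfrac12,0)$ and put $s=-f(t)$, so that $P(s,t)=P_0$. There are two cases.

*Case 1: $P_{\rm dry}(s,t)=P_0$.* Let $\nu$ be an optimal dry measure, with $\rho$ monomers and $\rho_c$ contacts per site. Then $\rho_c\le2d\eta$. Bound the entropy per site by that of one site, and the binary entropy at $y$ by $2\sqrt y$. This gives

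$$0\le\varphi(\nu)\le2\sqrt\eta+C\sqrt\rho-h(1-\eta).$$

Hence $\rho\ge h^2/C$, and by (2), $\rho_c/\rho\le C/(Jh)^2\le1/J$.

For $t'<t$, evaluate $\varphi(\nu)$ at the parameters $(-f(t'),t')$. It is at most $P_0$ there, so

$$\rho\,[f(t)-f(t')]-\rho_c(t-t')\le0 .$$

Thus $f'_-(t)\le1/J$.

*Case 2: $P_{\rm dry}(s,t)<P_0$.* The function $P_{\rm dry}$ is Lipschitz in $s$. For $s'$ slightly above $s$ we therefore have $P_{\rm dry}<P_0<P$, and Lemma 6 gives $P_{\rm wet}=P$. Lemmas 7 and 4 then imply $f(t+u)>-s'+c_0u$. Letting $s'\downarrow s$ gives $f'_+(t)\ge c_0$.

At $t=-\tfrac12$, Case 2 would contradict (12) by convexity. Case 1 therefore holds there.

Near $t=0$ the opposite is true. At $t=0$, exchanging wet and dry in a dry measure raises $\varphi$ by at least $h(1-2\eta)\ge h/2$. Since there are at most $d$ contacts per site,

$$P_{\rm dry}(s,t)\le P_{\rm dry}(s,0)\le P(s,0)-h/2\le P(s,t)+d|t|-h/2 .$$

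So Case 2 holds for $-h/2d<t<0$.

Take $C_0\ge4/c_0$ and define

$$t_c=\sup\{t:\ f'_-(t)\le1/J\}.$$

We have shown that $t_c\in[-\tfrac12,-\tfrac h{2d}]$. Left continuity of $f'_-$ gives $f'_-(t_c)\le1/J$. Case 2 holds throughout $(t_c,0)$, so right continuity of $f'_+$ gives $f'_+(t_c)\ge c_0$. This proves (3).

The bounds on $n_c$ follow from Markov's inequality and the identity $\langle e^{(t_c-t)n_c}\rangle=Z_N(t_c)/Z_N(t)$.

For the geometric statement, let $D_\gamma$ be the union of the droplets containing or adjacent to a monomer. Let $G$ consist of $\gamma\cup D_\gamma$ and its nearest neighbours, and let $\pi(G)$ be the probability that $G$ is wet in the pure solvent. Then

$$Z_N=\sum_{\gamma,D_\gamma}e^{tn_c-U(D_\gamma)}\,\pi(G).\tag{13}$$

For $|t|\le1$ we have $Z_N\ge C^{-N}$. By (4), $\sum_{D_\gamma}e^{-U(D_\gamma)/2}\le(1+e^{-J})^{(2d+1)N}$. Since $\pi\le1$, it follows that

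$$\langle e^{U(D_\gamma)/2}\rangle\le C^N .\tag{14}$$

Thus $U(D_\gamma)\le CN$, both on average and outside an exponentially unlikely event. The connected region $\gamma\cup D_\gamma$ then has volume at most $CN/h$ and at most $n_c+CN/J$ boundary edges. Theorem 1 is proved. ∎

### F. Cold and warm swelling

Let $\beta=1/T$, $J=\beta J_1$ and $h=\beta h_1$, with fixed energies $J_1$ and $h_1$. Let $x(\beta)>0$ be twice continuously differentiable, as is the cluster ratio of [2]. The hydration energy per contact is $\Delta E=-\partial_\beta\ln x$.

**Theorem 2.** *There is $C_4(d)$ with the following property. Suppose that (2) holds on a compact interval of temperatures, and that:*

- *$\ln x>-h/2d$ at both ends of the interval;*
- *$\ln x<-\tfrac12$ somewhere inside it;*
- *$|\Delta E|\ge C_4T$ wherever $-\tfrac12\le\ln x\le-h/2d$.*

*Then the interval contains temperatures $T_{\rm cold}<T_{\rm warm}$ such that the chain is dry between them and hydrated immediately outside. At each of them the energy per monomer jumps by at least $c_0|\Delta E|/2$. Moreover, $\Delta E<0$ at $T_{\rm cold}$ and $\Delta E>0$ at $T_{\rm warm}$.*

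*Proof.* We first control the dependence on $\beta$ through the solvent. Call two droplets incompatible if they overlap or are adjacent. The Kotecký–Preiss theorem [19] states that if

$$\sum_{K'\text{ incompatible with }K}|w(K')|e^{a(K')}\le a(K)\quad\text{for all }K,$$

then the cluster expansion converges, and the clusters incompatible with $K$ have total absolute weight at most $a(K)$.

By (4), this applies with $a(K)=h|K|/4$ and $w=e^{-\lambda U}$, for complex $|\lambda-1|\le\tfrac14$. Hence $\ln\pi(G)$ is analytic in $\lambda$ and bounded by $h|G|/4$. By Cauchy's estimate, its first two derivatives at $\lambda=1$ are bounded by $Ch|G|\le C(N+U(D_\gamma))$.

Equations (13) and (14) now give, at fixed $|t|\le1$,

$$|f(t,\beta)-f(t,\beta')|\le C_3|\ln(\beta/\beta')|,\tag{15}$$

with $C_3=C_3(d)$. Along the curve $t=\ln x(\beta)$, the second derivative of $\ln Z_N$ is a variance plus a term bounded by a constant times $N$. So $F(\beta)=f(\ln x(\beta),\beta)$ is locally convex up to a quadratic, and has one-sided derivatives wherever $|\ln x|<1$.

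By (3), $t_c(\beta)$ minimizes $f-c_0t/2$, and the slopes of this function on both sides have modulus at least $c_0/4$. Together with (15), this makes $t_c$ Lipschitz in $\ln\beta$, with constant $8C_3/c_0$.

Set $C_4=16C_3/c_0$. The set where $\ln x<t_c$ is open and nonempty, and its closure avoids the ends of the interval. Take one of its components. At both endpoints $\ln x=t_c$, and $\ln x$ varies strictly faster than $t_c$ can. The difference therefore changes sign, and $\Delta E$ has the stated signs. At these points (3) and (15) give

$$F'_+-F'_-\ge(c_0-1/J)|\Delta E|-2C_3T\ge c_0|\Delta E|/2 .$$

Since $-F'$ is the excess energy per monomer, this is the latent heat. ∎

The hypotheses can be met with equal bulk and shell ground-state energies, the case emphasized in [2]. Take two-level clusters of $m$ molecules, in the spirit of [20], with a larger excitation energy and entropy in the shell:

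$$\mathcal Z_b=1+e^{m(1-\beta)},\qquad \mathcal Z_s=1+e^{m(2-3\beta)},\qquad x=\mathcal Z_s/\mathcal Z_b .$$

Let $\beta\in[\tfrac12,2]$ and $h_1=h_0/2$, and take $J_1$ large enough for (2). Then $x(\tfrac12)=1$. As $m\to\infty$, we have $x(2)\to1$ and $x(\tfrac23)\to0$. The set where $-\tfrac12\le\ln x\le-h/2d$ shrinks to the points $\beta=\tfrac12$ and $\beta=1$.

With $\theta_\bullet=1-1/\mathcal Z_\bullet$ we have $\Delta E=m(3\theta_s-\theta_b)$. Near $\beta=\tfrac12$ both $\theta_s$ and $\theta_b$ tend to 1, so $\Delta E\sim2m$. Near $\beta=1$ we have $\theta_s\to0$ and $\theta_b\ge1-x\ge1-e^{-h/2d}$, so $\Delta E\to-\infty$. Theorem 2 thus applies for all large $m$, with $T_{\rm cold}\to1$ and $T_{\rm warm}\to2$.

## III. Concluding remarks

Once the water is cohesive, the two swelling transitions suggested in [2] are true singularities of the infinite chain, and both are of first order. The proof covers all conformations of the SAW in every dimension $d\ge2$. The swelling releases heat at the cold transition and absorbs it at the warm one, as unfolding does in proteins [1]. The mechanism is the drying observed in [5]: the chain gives up almost all its water contacts by entering a cavity, where by (12) it keeps most of its entropy.

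The result has three limits. First, cavities are essential to the argument, so it does not decide whether the incompressible model of [2] has a singular free energy. Second, the constants have not been evaluated, and we do not claim that the hypotheses hold for the numerical parameters of [2] or for real water. Third, swelling is measured by the number of water contacts, as in [2], and we do not determine the size exponent of either phase.
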